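\documentclass[a4paper,11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\PVI}{P_{\mathrm{VI}}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\title{Algebraic solutions of the $q$-difference sixth Painlev\'e equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the algebraic solutions of Jimbo-Sakai's $q$-$\PVI$,
for all values of the parameters and every $q$ which is not a root of unity.
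Such a solution is either classical, that is, reducible to a Riccati equation,
or a B\"acklund transform of the solution $(\sqrt{t},\sqrt{t})$.
In particular, every rational solution is classical.
The proof rests on a formula for the degree of an algebraic solution.
This formula involves local data at eight special times,
which can be read as spectral types of an associated linear $q$-difference system.
\end{abstract}

\paragraph{Mathematics Subject Classifications (2010).}39A13, 34M55, 33E17
\paragraph{Key words.}$q$-Painlev\'e equation, algebraic solution, spectral type,
B\"acklund transformation, Weil reciprocity.

\section{Introduction}\label{sec:intro}

A general solution of a Painlev\'e equation is transcendental,
but algebraic solutions occur for special values of the parameters.
For the sixth Painlev\'e equation $\PVI$, many of them were found in \cite{DM, Bo} and related works,
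and the rational ones were determined by Mazzocco~\cite{Maz}.
The classification was completed by Lisovyy and Tykhyy~\cite{LT}.
Up to B\"acklund transformations, their list consists of Riccati solutions, Picard solutions,
three continuous families, and 45 exceptional solutions.

Jimbo and Sakai~\cite{JS} obtained a $q$-analogue of $\PVI$, called $q$-$\PVI$,
from a connection-preserving deformation.
Two kinds of algebraic solutions of $q$-$\PVI$ are known. They are
\begin{itemize}
\item the algebraic solutions of the Riccati equations which $q$-$\PVI$ contains for special parameters~\cite{JS},

\item the B\"acklund transforms of the solution $(\sqrt{t},\sqrt{t})$,
which Tsuda and Masuda~\cite{TM} expressed in terms of universal characters.
\end{itemize}
The second kind comes from a fixed point of a symmetry,
and such fixed points are studied for all $q$-Painlev\'e equations in \cite{BGS}.
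Nishioka~\cite{N1, N2} treated the existence of algebraic solutions for the degenerate equations
of types $A_7^{(1)}$ and $A_6^{(1)}$.
For $q$-$\PVI$ itself, as far as we know, it has remained open whether there are any other algebraic solutions,
or even any other rational solutions.
The method of \cite{LT} is based on finite orbits of a braid group, and it has no evident counterpart here.

The aim of this paper is to show that the above two kinds exhaust the algebraic solutions of $q$-$\PVI$
(Theorem~\ref{thm:main}).
We impose no genericity condition on the parameters.
The solutions of the first kind are governed by Heine's linear equation, and we add nothing to its known theory.

One feature of our proof resembles the correspondence which Kawakami~\cite{K} used to construct the $q$-matrix $\PVI$.
It replaces a singular point of a Fuchsian differential system
by a cluster of zeros of the determinant of a $q$-difference system,
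and it matches the local data through the spectral type of Sakai and Yamaguchi~\cite{SY}.
A similar picture appears here in the time variable.
The singular point $t=1$ of $\PVI$ becomes a cluster of eight times at which two zeros of the determinant collide.
The local data of a solution at those times can be read as spectral types.
These data satisfy relations of Fuchs type, and they determine the degree of an algebraic solution.
The resulting formula allows us to lower the degree by B\"acklund transformations until the solution can be identified.

Several ingredients are borrowed.
The counting of zeros and poles along confined singularities goes back to \cite{GRP, Ha},
and our factorization in Section~\ref{sec:divisors} is a divisorial form of the bilinear equations for $\tau$-functions (see \cite{TM}).
The B\"acklund transformations belong to Sakai's theory~\cite{Sak}.
Double series expansions at $t=0$ were studied by Mano~\cite{Man}.
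We prove what we need from these works, so that the only outside result used in the proof is Weil's reciprocity law.

This paper is organized as follows.
In Section~\ref{sec:qPVI}, we put $q$-$\PVI$ in a symmetric form and list its transformations.
In Section~\ref{sec:local}, we attach local data to an algebraic solution.
In Section~\ref{sec:degree}, we prove the degree formula and bound the minimal degree.
In Section~\ref{sec:classification}, we determine the solutions of minimal degree and obtain the classification.

\section{The $q$-difference sixth Painlev\'e equation}\label{sec:qPVI}

Throughout the paper, $q \in \C^*$ is not a root of unity.

\subsection{A symmetric form}

The equation $q$-$\PVI$ reads
\begin{equation}\label{eq:JS}
\frac{F\overline{F}}{a_3a_4}=\frac{(\overline{G}-b_1t)(\overline{G}-b_2t)}{(\overline{G}-b_3)(\overline{G}-b_4)}, \qquad
\frac{G\overline{G}}{b_3b_4}=\frac{(F-a_1t)(F-a_2t)}{(F-a_3)(F-a_4)},
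\end{equation}
where the bar denotes the shift $t \mapsto qt$ and the parameters $a_i, b_i \in \C^*$ satisfy
$b_1b_2a_3a_4=qa_1a_2b_3b_4$.
After rescaling $F$, $G$, and $t$, we have
\begin{equation}\label{eq:normalization}
a_1a_2=a_3a_4=b_3b_4=1, \qquad b_1b_2=q.
\end{equation}

Consider a finite field extension of $\C(t)$ with an automorphism extending $t \mapsto qt$.
An \textit{algebraic solution} is a pair of non-zero elements of such a field which satisfies \eqref{eq:JS}.
The branch locus of the extension is finite and stable under $t \mapsto qt$, so it lies in $\{0,\infty\}$.
Hence the field is $\C(s)$ with $s^n=t$, and the automorphism is $s \mapsto \varpi^2 s$ with $\varpi^{2n}=q$.
We fix $n$ and $\varpi$, and we put
\begin{equation}
p=\varpi^n, \qquad \varphi^{\pm}(s)=\varphi(\varpi^{\pm 1}s) \quad (\varphi \in \C(s)).
\end{equation}
In terms of $f=F$, $g=G^+$ and $(\alpha,\alpha',\beta,\beta')=(a_1,a_3,b_1/p,b_3)$,
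the equation \eqref{eq:JS} becomes
\begin{equation}\label{eq:qPVI}
f^+f^-=\frac{\cN_g}{\cD_g}, \qquad g^+g^-=\frac{\cN_f}{\cD_f},
\end{equation}
where
\begin{equation}
\begin{aligned}
\cN_g&=(g-\beta t)(g-t/\beta), & \cD_g&=(1-\beta' g)(1-g/\beta'), \\
\cN_f&=(f-\alpha t)(f-t/\alpha), & \cD_f&=(1-\alpha' f)(1-f/\alpha').
\end{aligned}
\end{equation}
From now on, a \textit{solution} means four parameters together with a pair $f, g \in \C(s)^*$ satisfying \eqref{eq:qPVI}.
For even $n$ we write $\sqrt{t}=s^{n/2}$. The basic example is
\begin{equation}\label{eq:seed}
f=g=\sqrt{t}, \qquad \alpha=\alpha', \quad \beta=\beta'.
\end{equation}

\subsection{B\"acklund transformations}

The following operations send solutions to solutions, as one checks by substitution.
\begin{itemize}
\item[(T1)] Replace one of $\alpha, \alpha', \beta, \beta'$ by its inverse.
\item[(T2)] Exchange $(f,\alpha,\alpha')$ and $(g,\beta,\beta')$.
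\item[(T3)] Replace $(f,g)$ by $(t/f, t/g)$, and exchange $\alpha \leftrightarrow \alpha'$ and $\beta \leftrightarrow \beta'$.
\item[(T4)] Regard $\hat{f}=f/t$ and $\hat{g}=1/g$ as functions of $\hat{s}=1/s$, put $\hat{t}=1/t$,
and exchange $\alpha \leftrightarrow \alpha'$.
\item[(T5)] Change the signs of $f, \alpha, \alpha'$.
Or, replace $s$ by $\zeta s$ with $\zeta^n=-1$ and change the signs of $\alpha, \beta$.
\end{itemize}
We need one more transformation, which is the $q$-analogue of Okamoto's.
Put $\chi=\alpha\alpha'\beta\beta'/p$ and
\begin{equation}\label{eq:YZ}
\begin{aligned}
Y&=\frac{g^+(\alpha' f-1)}{\alpha'\beta'(f-\alpha t)}=\frac{f-t/\alpha}{\beta' g^-(f-\alpha')}, \\
Z&=\frac{f^+(\beta' g-1)}{\alpha'\beta'(g-\beta t)}=\frac{g-t/\beta}{\alpha' f^-(g-\beta')}.
\end{aligned}
\end{equation}
In each line the two expressions agree by \eqref{eq:qPVI}.
The operations (T2), (T3), and (T4) fix $\chi$, and they send $(Y,Z)$ to
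\begin{equation}\label{eq:YZsym}
(Z,Y), \qquad \left(\frac{1}{\chi Y},\frac{1}{\chi Z}\right), \qquad \left(Y,\frac{1}{\chi Z}\right),
\end{equation}
respectively. Expanding both sides, we also find
\begin{equation}\label{eq:star}
\alpha'\beta'(f-\alpha t)(Y-1)=\left(g^+-\frac{pt}{\beta}\right)\left(\frac{1}{Z^+}-1\right)+\frac{pt}{\beta}(\chi-1).
\end{equation}
Choose $\omega$ with $\omega^2=\chi$, and put
\begin{equation}
\Gamma=(Y-1)(\chi Y-1)(Z-1)(\chi Z-1).
\end{equation}
When $\Gamma \ne 0$, we define the following operation.
\begin{itemize}
\item[(T6)] Divide the four parameters by $\omega$, and replace $(f,g)$ by
\begin{equation}\label{eq:okamoto}
\tilde{f}=\omega f\,\frac{Y-1}{\chi Y-1}, \qquad \tilde{g}=\omega g\,\frac{Z-1}{\chi Z-1}.
\end{equation}
\end{itemize}

\begin{prop}
The operation {\rm (T6)} sends solutions to solutions, and it is inverted by {\rm (T6)} with $1/\omega$ in place of $\omega$.
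\end{prop}
\begin{proof}
Write $\tilde{\alpha}=\alpha/\omega$ and $\tilde{\alpha}'=\alpha'/\omega$.
From the first expression for $Y$ and the second expression for $Z$ we get
\begin{equation*}
\tilde{f}-\tilde{\alpha}t=\frac{\omega f(g^+-\beta')(1-Z^+)}{\beta'(\chi Y-1)}, \qquad
\tilde{f}-\frac{1}{\tilde{\alpha}'}=\frac{\omega Yf(g^+-\beta')(1-\chi Z^+)}{g^+(\chi Y-1)}.
\end{equation*}
Therefore
\begin{equation}\label{eq:okamoto2}
\tilde{g}^+=\omega\beta' Y\,\frac{\tilde{f}-\tilde{\alpha}t}{\tilde{f}-1/\tilde{\alpha}'}.
\end{equation}
Now invert $\varpi$, $\omega$ and the four parameters.
This inverts $\chi$, $Y$, $Z$ and leaves $\tilde{f}$, $\tilde{g}$ unchanged.
So \eqref{eq:okamoto2} also gives
$\tilde{g}^-=(\omega\beta' Y)^{-1}(\tilde{f}-t/\tilde{\alpha})/(\tilde{f}-\tilde{\alpha}')$.
The product of the two formulas is the second equation of \eqref{eq:qPVI}, and the first follows by (T2).
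By \eqref{eq:okamoto2}, the new values of $\chi, Y, Z$ are $1/\chi$, $\chi Y$, $\chi Z$.
This proves the last assertion.
\end{proof}

\begin{dfn}
Two solutions are \textit{equivalent} if they are connected by a finite sequence of the operations (T1)--(T6).
A solution is \textit{of Riccati type} if $\chi=1$ and $Y=1$.
It is \textit{classical} if it is equivalent to a solution of Riccati type.
\end{dfn}

Suppose that $Y=1$. Solving the two expressions \eqref{eq:YZ} for $f$, we obtain
\begin{equation}\label{eq:riccati}
f^+=\alpha'\,\frac{g-\beta_* t}{g-1/\beta'}, \qquad
f^-=\frac{1}{\alpha'}\,\frac{g-t/\beta_*}{g-\beta'}, \qquad
\beta_*=\frac{p}{\alpha\alpha'\beta'}.
\end{equation}
Comparison with \eqref{eq:qPVI} gives $\beta_*=\beta^{\pm 1}$.
Thus $\chi=1$ after inverting $\beta$ if necessary, and this inversion does not change $Y$.
In view of \eqref{eq:YZsym}, we have the following

\begin{prop}\label{prop:defined}
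A solution with $\Gamma=0$ is classical.
Hence every finite sequence of the operations {\rm (T1)--(T6)} can be applied to a non-classical solution.
\end{prop}

\begin{rem}\label{rem:heine}
For a solution of Riccati type, \eqref{eq:riccati} expresses $f(qt)$ as a linear fractional function of $f(t)$.
This is the Riccati equation of \cite{JS}, which is linearized by Heine's equation.
Its algebraic solutions are the rank one subsystems of Heine's system over the fields $\C(t^{1/n})$.
For the Galois groups of that system we refer to \cite{Ro}.
\end{rem}

\section{Local data of algebraic solutions}\label{sec:local}

In this section we fix a solution.
We also fix a group homomorphism $h:\C^* \to \mathbb{R}$ with $h(q)=1$, which exists because $q$ has infinite order.
If $|q| \ne 1$, one can take $h(c)=\log|c|/\log|q|$.
Note that $h$ vanishes on roots of unity and that $h(\varpi)=1/(2n)$. We put
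\begin{equation}
(\varepsilon_1,\varepsilon_2,\varepsilon_3,\varepsilon_4)=(\alpha\alpha',\ \alpha/\alpha',\ \beta\beta',\ \beta/\beta'), \qquad
e_j=h(\varepsilon_j).
\end{equation}

\subsection{Zeros, poles, and spectral types}\label{sec:divisors}

Divisors are taken on the punctured line $s \in \C^*$, and rational coefficients are allowed.
For a divisor $D$ we define $D^{\pm}(\xi)=D(\varpi^{\pm 1}\xi)$, so that $\dv(\varphi^\pm)=(\dv \varphi)^\pm$.

\begin{lem}\label{lem:confinement}
Let $\xi \in \C^*$ and $\ord_\xi f=z \ne 0$. Then $g^+$ and $g^-$ are units at $\xi$.
Moreover $\ord_\xi \cN_g^{\pm} \ge z$ if $z>0$, and $\ord_\xi \cD_g^{\pm} \ge -z$ if $z<0$.
The same holds with $f$ and $g$ exchanged.
\end{lem}
\begin{proof}
Put $y_i(s)=f(\varpi^i s)$ for even $i$ and $y_i(s)=g(\varpi^i s)$ for odd $i$.
We write \eqref{eq:qPVI} as $y_{i+1}y_{i-1}=\cN_i/\cD_i$, and we take all orders at $\xi$.
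Only finitely many $y_i$ are non-units.
If $y_i$ is a non-unit, then $\cN_i/\cD_i$ is a unit.
So there is no smallest $i$ for which $y_i$ and $y_{i+1}$ are both non-units. This proves the first assertion.

For a non-unit $y_i$ with $|\ord y_i|=z$, define $\delta_\pm(i)=z-\ord \cN_{i\pm 1}$ if $y_i$ has a zero,
and $\delta_\pm(i)=z-\ord \cD_{i\pm 1}$ if $y_i$ has a pole.
Modulo $(s-\xi)^z$, the product $y_{i+1}y_{i-1}$ equals $(p^it)^2$ in the first case and $1$ in the second.
Hence, modulo $(s-\xi)^z$, the two factors of $\cN_{i+1}$ (resp.\ $\cD_{i+1}$)
are unit multiples of the two factors of $\cN_{i-1}$ (resp.\ $\cD_{i-1}$).
So if one of $\delta_\pm(i)$ is positive, then $\delta_+(i)=\delta_-(i)$.
In that case the equation $y_{i+2}y_i=\cN_{i+1}/\cD_{i+1}$ shows that $y_{i+2}$ has a pole (resp.\ a zero)
and that $\delta_-(i+2)=\delta_+(i)>0$.
By induction we get infinitely many non-units, which is impossible.
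\end{proof}

By Lemma~\ref{lem:confinement}, we can write the divisor of zeros of $f$ as $U_1+U_2$
and its divisor of poles as $U_3+U_4$, where
\begin{equation}\label{eq:U}
g^+=pt/\beta \ \text{ on } U_1, \quad
g^+=p\beta t \ \text{ on } U_2, \quad
g^+=\beta' \ \text{ on } U_3, \quad
g^+=1/\beta' \ \text{ on } U_4.
\end{equation}
If $\beta^2=1$ we take $U_1=U_2$, and if $\beta'^2=1$ we take $U_3=U_4$.
The divisors $V_1,\ldots,V_4$ are defined from $g$ by (T2).

\begin{prop}\label{prop:divisors}
There are effective divisors $S_{\pm j}$ $(j=1,\ldots,4)$, supported on $t=\varepsilon_j^{\pm 1}$, such that
\begin{equation}\label{eq:divisors}
\begin{aligned}
\dv(g-\beta t)&=U_1^++U_2^-+S_{-3}+S_{-4}-V_3-V_4, \\
\dv(g-t/\beta)&=U_1^-+U_2^++S_{3}+S_{4}-V_3-V_4, \\
\dv(1-\beta' g)&=U_3^++U_4^-+S_{-3}+S_{4}-V_3-V_4, \\
\dv(1-g/\beta')&=U_3^-+U_4^++S_{3}+S_{-4}-V_3-V_4.
\end{aligned}
\end{equation}
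The same formulas hold with $f,\alpha,\alpha',V,U,S_{\pm 1},S_{\pm 2}$ in place of $g,\beta,\beta',U,V,S_{\pm 3},S_{\pm 4}$.
\end{prop}
\begin{proof}
At a zero or a pole of $g$, the functions $f^\pm$ are units, and \eqref{eq:divisors} holds with no contribution to the $S_{\pm j}$.
Let $g$ be a unit at $\xi$.
Let $z$ and $z'$ be the sums of the orders of the zeros and of the poles, respectively, of $f^+$ and $f^-$ at $\xi$.
By \eqref{eq:qPVI} we can define
\begin{equation}
S(\xi)=\ord_\xi \cN_g-z=\ord_\xi \cD_g-z'.
\end{equation}
We have $S(\xi) \ge 0$. This is clear if $z=0$ or $z'=0$.
Otherwise exactly one of $f^\pm$ has a zero, and Lemma~\ref{lem:confinement} applies.

If $S(\xi)>0$, then a factor of $\cN_g$ and a factor of $\cD_g$ vanish at $\xi$.
The four possible pairs of factors force $t=\varepsilon_3^{\pm 1}$ or $t=\varepsilon_4^{\pm 1}$, as indicated in \eqref{eq:divisors}.
We distribute $S(\xi)$ equally among the pairs which vanish at $\xi$.
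The two factors of $\cN_g$ coincide if $\beta^2=1$, and they cannot both vanish otherwise.
The same holds for $\cD_g$ and $\beta'$.
Thus \eqref{eq:divisors} follows from \eqref{eq:U}.
\end{proof}

\begin{rem}
The divisors $S_{\pm j}$ record spectral types.
Let $A(x,t)$ be the $2 \times 2$ matrix of \cite{JS}, in the parametrization of \cite[Section~4.1]{K}.
The zeros of $\det A$ are $\alpha^{\pm 1}t$ and $\alpha'^{\pm 1}$.
At $x=f$ the $(1,2)$ entry vanishes, and the diagonal entries are constant multiples of $\cN_f/g^-$ and $g^-\cD_f$.
Suppose that exactly two zeros collide at $s=\xi$, and that the parametrization is regular there.
By Proposition~\ref{prop:divisors}, $\xi$ lies in the corresponding divisor $S_{\pm 1}$ or $S_{\pm 2}$
if and only if $f$ equals the double zero and both diagonal entries vanish.
This means that $A$ vanishes at the double zero, so that its spectral type there is $2$ rather than $11$.
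The divisors $S_{\pm 3}$ and $S_{\pm 4}$ have the same meaning after (T2).
All eight times $\varepsilon_j^{\pm 1}$ tend to $1$ in the continuous limit.
This interpretation is not needed below.
\end{rem}

\subsection{Behaviour at $s=0$ and $s=\infty$}

Put $k=\ord_0 f$ and $l=\ord_0 g$, and let $f_0$ and $g_0$ be the leading coefficients at $s=0$.

\begin{lem}\label{lem:types}
The point $s=0$ is of exactly one of the following types.
\begin{itemize}
\item[\rm (I)] $0<k=l<n$ and $f_0^2=g_0^2$.
\item[\rm (II)] $k=l=0$; or $l<k=0$ and $f_0=\alpha'=\pm 1$; or $k<l=0$ and $g_0=\beta'=\pm 1$.
\item[\rm (III)] $k,l \ge n$, and {\rm (T3)} gives a solution of type {\rm (II)}.
\end{itemize}
\end{lem}
\begin{proof}
If $0<l<n$, then $\cN_g/\cD_g=g^2(1+O(s))$, which gives (I).
If $l=0$, then $\cN_g$ is a unit and $k \le 0$.
If $l<0$, then $\cN_g/\cD_g \to 1$, so $k=0$ and $f_0^2=1$.
In this case $\cN_f/\cD_f$ has a pole, so $f_0=\alpha'^{\pm 1}$.
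The case $k<0$ follows by (T2), and the case $l \ge n$ by (T3).
\end{proof}

Let $\theta$ run over the four symbols $\alpha,\alpha',\beta,\beta'$, and define
\begin{equation}
\rho_\alpha=\frac{f-\alpha t}{f-t/\alpha}, \quad
\rho_{\alpha'}=\frac{1-\alpha' f}{1-f/\alpha'}, \quad
\rho_\beta=\frac{g-\beta t}{g-t/\beta}, \quad
\rho_{\beta'}=\frac{1-\beta' g}{1-g/\beta'}.
\end{equation}

\begin{lem}\label{lem:ends}
The functions $\rho_\theta$, $Y$, and $Z$ are units at $s=0$.
There is a vector $\eta=(\eta_\alpha,\eta_{\alpha'},\eta_\beta,\eta_{\beta'}) \in \{0,\pm 1\}^4$,
with $\eta_\alpha\eta_{\alpha'}=\eta_\beta\eta_{\beta'}=0$ and with $\eta=0$ in type {\rm (I)}, which has the following properties.
Put $\sigma=\sum_\theta \eta_\theta h(\theta)$ and $\langle\eta\rangle=\sum_\theta \eta_\theta$. Then
\begin{align}
&h(\rho_\theta(0))=2\sigma\eta_\theta, \label{eq:rho0}\\
&\ord_0 \Gamma \ge 2n\sigma\langle\eta\rangle \quad \text{if } |\sigma| \le 1/2. \label{eq:gain}
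\end{align}
\end{lem}
\begin{proof}
In type (I) we have $\rho_\theta(0)=1$, and $Y$, $Z$ are units.
The operation (T3) exchanges $\rho_\alpha \leftrightarrow \rho_{\alpha'}$ and $\rho_\beta \leftrightarrow \rho_{\beta'}$.
So by \eqref{eq:YZsym} it is enough to treat type (II), where $\rho_\alpha(0)=\rho_\beta(0)=1$.

Let $k=l=0$, and put $x=1/f_0$, $y=1/g_0$.
Then $\cD_f$ and $\cD_g$ are units, and hence so are $\rho_\theta$, $Y$, $Z$.
At $s=0$ the equation \eqref{eq:qPVI} reads
\begin{equation*}
x^2=(1-\beta' y)(1-y/\beta'), \qquad y^2=(1-\alpha' x)(1-x/\alpha').
\end{equation*}
Adding these, we get $(\alpha'+1/\alpha')x+(\beta'+1/\beta')y=2$.
So the numbers $(1-x/\alpha')/y$ and $(1-\alpha' x)/y$ have product $1$ and sum $\beta'+1/\beta'$.

Suppose first that they equal $\beta'$ and $1/\beta'$, in this order.
Then $Y(0)=Z(0)=1$ and $\rho_{\alpha'}(0)=\rho_{\beta'}(0)=(\alpha'\beta')^2$.
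We take $\eta=(0,1,0,1)$.
Let $r$ be the smaller of the orders of $Y-1$ and $Z-1$, and let $Y_r$, $Z_r$ be their coefficients of $s^r$.
If $r<n$, then \eqref{eq:star} and its image under (T2) give
\begin{equation*}
\alpha'\beta' f_0Y_r=-\varpi^r g_0Z_r, \qquad \alpha'\beta' g_0Z_r=-\varpi^r f_0Y_r.
\end{equation*}
Hence $(\alpha'\beta')^2=\varpi^{2r}$ and $r=2n\sigma$.
Thus $r \ge \min(n,2n\sigma)$ in any case, and \eqref{eq:gain} follows.
If the two numbers come in the other order, we apply the above computation of $\rho_\theta(0)$ with $\beta'$ inverted,
and we take $\eta=(0,1,0,-1)$.
Then \eqref{eq:gain} is trivial.

Let $l<k=0$. Then $\alpha'=\pm 1$ and $\ord_0(1-\alpha' f)=-l$, so $Y$ is a unit.
Moreover $\rho_{\alpha'}=1$ and $\rho_{\beta'}(0)=\beta'^2$. We take $\eta=(0,0,0,1)$.
By \eqref{eq:star} we have $\ord_0(Z-1) \ge -l$.
Let $c$ be the value of $g(Z-1)$ at $s=0$.
Then \eqref{eq:star} and its image under (T2) give
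\begin{equation*}
\alpha'\beta' f_0(Y(0)-1)=-c, \qquad \alpha'\beta' c=f_0(1/Y(0)-1).
\end{equation*}
So $Y(0)$ is $1$ or $\beta'^{-2}$.
The product of the two expressions for $Y$ in \eqref{eq:YZ} gives $Y(0)^2=\varpi^{2l}\beta'^{-2}$.
Therefore $\beta'^2=\varpi^{\pm 2l}$, that is, $-l=2n|\sigma|$. This proves \eqref{eq:gain}.
The case $k<l=0$ follows by (T2).
\end{proof}

We define the type of $s=\infty$ and the data $k',l',\eta',\sigma'$ to be those of the transform by (T4) at $\hat{s}=0$.
Here the first two components of $\eta'$ are exchanged, so that $\sigma'=\sum_\theta \eta'_\theta h(\theta)$.
The operation (T4) sends $\rho_\theta$ to $\theta^2/\rho_\theta$, up to the exchange of $\alpha$ and $\alpha'$.
Together with \eqref{eq:YZsym}, this shows that $\rho_\theta$, $Y$, $Z$ are units at $\infty$ and that
\begin{gather}
\ord_\infty f=k'-n, \qquad \ord_\infty g=-l', \qquad
h(\rho_\theta(\infty))=2h(\theta)-2\sigma'\eta'_\theta, \label{eq:rhoinf}\\
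\ord_\infty \Gamma \ge 2n\sigma'\langle\eta'\rangle \quad \text{if } |\sigma'| \le 1/2. \label{eq:gaininf}
\end{gather}

\section{The degree of an algebraic solution}\label{sec:degree}

Put $u_i=\deg U_i$ and $v_i=\deg V_i$.
We call
\begin{equation}
d=\sum_{i=1}^4(u_i+v_i)
\end{equation}
the \textit{degree} of the solution.
It is the number of zeros and poles of $f$ and $g$ in $\C^*$, and it is not changed by (T1)--(T5).
Since the divisor of a rational function on $\mathbb{P}^1$ has degree zero, we have
\begin{equation}\label{eq:balance}
(u_1+u_2)-(u_3+u_4)=n-k-k', \qquad (v_1+v_2)-(v_3+v_4)=l'-l.
\end{equation}

\subsection{Relations of Fuchs type}

For a divisor $D$ we put $H(D)=\sum_\xi D(\xi)h(\xi^n)$.
If $\varphi \in \C(s)^*$ has leading coefficients $\varphi_0$ and $\varphi_\infty$ at $0$ and $\infty$, then
\begin{equation}\label{eq:vieta}
H(\dv \varphi)=n\bigl(h(\varphi_0)-h(\varphi_\infty)\bigr).
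\end{equation}
We also have $H(D^\pm)=H(D) \mp \frac{1}{2}\deg D$.

\begin{prop}\label{prop:fuchs}
The divisors $S_j$ and $S_{-j}$ have the same degree $m_j$, and $m_1+m_2+m_3+m_4=n$.
Thus the numbers $w_j=1-2m_j/n$ satisfy
\begin{equation}\label{eq:w}
w_j \le 1, \qquad w_1+w_2+w_3+w_4=2.
\end{equation}
Moreover, with $\kappa_\theta=2\sigma\eta_\theta+2\sigma'\eta'_\theta$, we have
\begin{equation}\label{eq:gradient}
\begin{aligned}
v_1-v_2&=n(w_1e_1+w_2e_2-\kappa_\alpha), & v_3-v_4&=n(w_1e_1-w_2e_2-\kappa_{\alpha'}), \\
u_1-u_2&=n(w_3e_3+w_4e_4-\kappa_\beta), & u_3-u_4&=n(w_3e_3-w_4e_4-\kappa_{\beta'}).
\end{aligned}
\end{equation}
\end{prop}
\begin{proof}
The divisors of $\rho_\beta$ and $\rho_{\beta'}$ are given by \eqref{eq:divisors}.
They have degree zero, because these functions are units at $0$ and $\infty$.
This gives $\deg S_j=\deg S_{-j}$ for $j=3,4$.
Applying $H$, we get
\begin{align*}
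H(\dv\rho_\beta)&=-(u_1-u_2)-2m_3e_3-2m_4e_4, \\
H(\dv\rho_{\beta'})&=-(u_3-u_4)-2m_3e_3+2m_4e_4.
\end{align*}
By \eqref{eq:vieta}, \eqref{eq:rho0}, and \eqref{eq:rhoinf}, the left-hand sides are
$n(\kappa_\beta-e_3-e_4)$ and $n(\kappa_{\beta'}-e_3+e_4)$.
This is the second line of \eqref{eq:gradient}. The assertions for $j=1,2$ follow by (T2).

By \eqref{eq:divisors}, the divisor of $\cD_f\cD_g$ has degree $2\sum_j m_j$.
This function has order $0$ at $s=0$ in each case of Lemma~\ref{lem:types}.
In the notation of (T4) it equals $t^2\hat{g}^+\hat{g}^-\hat{g}^{-2}\cD_{\hat{f}}\cD_{\hat{g}}$,
so it has order $-2n$ at $\infty$. Hence $\sum_j m_j=n$.
\end{proof}

\subsection{The degree formula}

We define
\begin{equation}
Q=\sum_{j=1}^4 w_je_j^2-2\sigma^2-2\sigma'^2, \qquad
\tau=k+l-\frac{2kl}{n}, \qquad
\tau'=k'+l'-\frac{2k'l'}{n}.
\end{equation}
By Lemma~\ref{lem:types},
\begin{equation}\label{eq:tau}
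\tau=\frac{2k(n-k)}{n} \le \frac{n}{2} \ \text{ in type (I)}, \qquad
\tau=-|k-l| \ \text{ in types (II), (III)},
\end{equation}
and likewise for $\tau'$.

\begin{prop}\label{prop:degree}
The degree of any solution is
\begin{equation}\label{eq:degree}
d=4nQ-n+\tau+\tau'.
\end{equation}
\end{prop}
\begin{proof}
We apply $h$ to Weil's reciprocity law \cite[Chapter~III]{Se} for the pair $f, g^+$. It gives
\begin{equation}\label{eq:weil}
\sum_{\xi \in \mathbb{P}^1}\bigl\{\ord_\xi(f)\,h(g^+_\xi)-\ord_\xi(g^+)\,h(f_\xi)\bigr\}=0,
\end{equation}
where the subscript $\xi$ denotes the leading coefficient with respect to a local parameter at $\xi$.
The values of $g^+$ on the $U_i$ are given by \eqref{eq:U}.
On $V_1^+,V_2^+,V_3^+,V_4^+$ the function $f$ equals $\alpha t$, $t/\alpha$, $1/\alpha'$, $\alpha'$, respectively.
By \eqref{eq:gradient} we have
\begin{equation*}
(v_1-v_2)h(\alpha)+(v_3-v_4)h(\alpha')+(u_1-u_2)h(\beta)+(u_3-u_4)h(\beta')=nQ.
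\end{equation*}
So the points of $\C^*$ contribute to \eqref{eq:weil} the amount
\begin{equation}\label{eq:finitepart}
H(U_1+U_2)-H(V_1+V_2)+\tfrac{1}{2}(u_1+u_2+v_1+v_2)-nQ.
\end{equation}
Put $R=\cN_g/g^2$. Since $H(S_j+S_{-j})=0$, it follows from \eqref{eq:divisors} that
the first two terms of \eqref{eq:finitepart} add up to
$\frac{1}{2}H(\dv R)=\frac{n}{2}(h(R_0)-h(R_\infty))$.

We claim that
\begin{equation}\label{eq:bracket}
\tfrac{n}{2}h(R_0)+k\,h(g_0)-l\,h(f_0)=0.
\end{equation}
In types (I) and (II) we have $R_0=1$, and the claim follows from Lemma~\ref{lem:types}.
In type (III) we have $R_0=f_0^2/g_0^2$, so the left-hand side is $(k-n)h(g_0)-(l-n)h(f_0)$.
It vanishes because $g_0=\pm 1$ if $k>n$ and $f_0=\pm 1$ if $l>n$.

The term $\xi=0$ of \eqref{eq:weil} is $k\,h(g_0)-l\,h(f_0)+kl/(2n)$.
Added to $\frac{n}{2}h(R_0)$, it gives $kl/(2n)$.
The term $\xi=\infty$ is
\begin{equation*}
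(k'-n)\Bigl(\frac{l'}{2n}-h(\hat{g}_0)\Bigr)+l'h(\hat{f}_0).
\end{equation*}
We have $R=t^2\hat{g}^2\hat{R}$, where $\hat{R}=\cN_{\hat{g}}/\hat{g}^2$.
So by \eqref{eq:bracket} for $(\hat{f},\hat{g})$, this term added to $-\frac{n}{2}h(R_\infty)$ gives $(k'-n)l'/(2n)$.
Therefore
\begin{equation*}
u_1+u_2+v_1+v_2=2nQ-\frac{kl}{n}+\frac{(n-k')l'}{n}.
\end{equation*}
Together with \eqref{eq:balance}, this proves \eqref{eq:degree}.
\end{proof}

\subsection{Reduction of the degree}

\begin{prop}\label{prop:step}
Suppose that $\Gamma \ne 0$ and $|\sigma|,|\sigma'| \le 1/2$.
Then the degree $\tilde{d}$ of the transform by {\rm (T6)} satisfies
\begin{equation}\label{eq:step}
\tilde{d}-d \le n\bigl\{w_1+w_3-4(w_1e_1+w_3e_3)+2\sigma\langle\eta\rangle+2\sigma'\langle\eta'\rangle\bigr\}.
\end{equation}
\end{prop}
\begin{proof}
By Proposition~\ref{prop:divisors},
\begin{equation*}
\dv Y=V_2^+-V_2^-+V_4^--V_4^++S_2-S_{-2}.
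\end{equation*}
So $Y$ has at most $v_2+v_4+m_2$ poles on $\mathbb{P}^1$.
Let $D_1$ and $D_3$ be the divisors of zeros of $\chi Y-1$ and $Y-1$ in $\C^*$. Then
\begin{equation*}
\deg(D_1+D_3) \le 2(v_2+v_4+m_2)-\gamma_Y,
\end{equation*}
where $\gamma_Y$ is the sum of the orders of $(Y-1)(\chi Y-1)$ at $0$ and $\infty$.

At a point $\xi$ of $U_1$, both $f$ and $g^+-pt/\beta$ vanish to order at least $U_1(\xi)$, by \eqref{eq:divisors}.
Hence so does $\chi Y-1$, by \eqref{eq:YZ}. Thus $D_1 \ge U_1$.
In the same way, the vanishing of $1/f$ and $g^+-\beta'$ on $U_3$ gives $D_3 \ge U_3$.
Now
\begin{equation*}
\dv\tilde{f}=U_2-U_4+(D_3-U_3)-(D_1-U_1).
\end{equation*}
So the number of zeros and poles of $\tilde{f}$ in $\C^*$ is at most
$u_2+u_4-u_1-u_3+2(v_2+v_4+m_2)-\gamma_Y$.
Adding the corresponding bound for $\tilde{g}$, we obtain
\begin{multline*}
\tilde{d}-d \le -2(u_1-u_2+u_3-u_4+v_1-v_2+v_3-v_4) \\
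+2(m_2+m_4)-\ord_0\Gamma-\ord_\infty\Gamma.
\end{multline*}
It remains to substitute \eqref{eq:gradient}, \eqref{eq:gain}, \eqref{eq:gaininf}, and $2(m_2+m_4)=n(w_1+w_3)$.
\end{proof}

Now we start from a non-classical solution.
The operations (T1), (T2), and (T4) allow us to change the sign of any single $e_j$,
to exchange $e_1 \leftrightarrow e_2$, to exchange $e_3 \leftrightarrow e_4$,
and to exchange $(e_1,e_2) \leftrightarrow (e_3,e_4)$.
The operation (T6) acts by
\begin{equation}\label{eq:eaction}
(e_1,e_2,e_3,e_4) \mapsto (\tfrac{1}{2}-e_3,\ e_2,\ \tfrac{1}{2}-e_1,\ e_4).
\end{equation}
Under all the operations the $e_j$ stay in a discrete set,
so $\sum_j(e_j-\frac{1}{4})^2$ attains a minimum on the equivalence class.
At the minimum no $e_j$ is negative, since a change of sign would lower the sum.
No $e_j$ exceeds $\frac{1}{2}$ either, since \eqref{eq:eaction} preserves the sum and would produce a negative coordinate.
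Thus the class contains solutions with
\begin{equation}\label{eq:cube}
0 \le e_j \le \tfrac{1}{2} \qquad (j=1,\ldots,4).
\end{equation}
Among them, we call a solution of the smallest degree \textit{reduced}.

\begin{prop}\label{prop:reduced}
For a reduced non-classical solution, both $0$ and $\infty$ are of type {\rm (I)}, and
\begin{gather}
w_ie_i+w_je_j \le \frac{w_i+w_j}{4} \qquad (i=1,2;\ j=3,4), \label{eq:pair0}\\
Q \le \frac{1}{4}, \qquad d \le \frac{2k(n-k)}{n}+\frac{2k'(n-k')}{n}. \label{eq:bound}
\end{gather}
\end{prop}
\begin{proof}
Let $N \in \{0,1,2\}$ be the number of points among $0,\infty$ which are not of type (I).
We first show that
\begin{equation}\label{eq:Qupper}
Q \le \frac{1}{4}+\frac{N}{16}.
\end{equation}
By \eqref{eq:w}, the sum of any two of the $w_j$ is non-negative, and the positive $w_j$ have sum at most $3$.
Hence $\sum_j w_je_j^2 \le \frac{3}{4}$, and \eqref{eq:Qupper} holds if $|\sigma|>\frac{1}{2}$ or $|\sigma'|>\frac{1}{2}$.

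Assume that $|\sigma|,|\sigma'| \le \frac{1}{2}$. Put
\begin{equation*}
(\eta_1,\eta_2,\eta_3,\eta_4)=\tfrac{1}{2}(\eta_\alpha+\eta_{\alpha'},\ \eta_\alpha-\eta_{\alpha'},\ \eta_\beta+\eta_{\beta'},\ \eta_\beta-\eta_{\beta'}),
\end{equation*}
so that $\sigma=\sum_j \eta_je_j$, and define $\eta'_j$ likewise.
The map \eqref{eq:eaction} preserves \eqref{eq:cube}, so the right-hand side of \eqref{eq:step} is non-negative.
The same is true after inverting $\alpha'$ or $\beta'$.
By the definition of the $S_{\pm j}$ and by \eqref{eq:rho0} and \eqref{eq:rhoinf},
these inversions exchange the indices $1 \leftrightarrow 2$ and $3 \leftrightarrow 4$, respectively,
in $e_j$, $w_j$, $\sigma\eta_j$, and $\sigma'\eta'_j$.
Thus, for $i=1,2$ and $j=3,4$,
\begin{equation}\label{eq:pair}
w_ie_i+w_je_j \le \frac{w_i+w_j}{4}+\sigma(\eta_i+\eta_j)+\sigma'(\eta'_i+\eta'_j).
\end{equation}
We combine this with the identity
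\begin{equation*}
w_ie_i^2+w_je_j^2=(w_ie_i+w_je_j)(e_i+e_j)-(w_i+w_j)e_ie_j
\end{equation*}
and with the inequality $\frac{1}{4}(e_i+e_j)-e_ie_j \le \frac{1}{8}$, which follows from \eqref{eq:cube}.
Summing over the four pairs $(i,j)$ and dividing by $2$, we get
\begin{equation*}
\sum_j w_je_j^2 \le \frac{1}{4}+\sigma(\sigma+c)+\sigma'(\sigma'+c'),
\end{equation*}
where $c=\eta_\alpha h(\beta)+\eta_\beta h(\alpha)$ and $c'$ is defined in the same way from $\eta'$.
That is, $Q \le \frac{1}{4}+(\sigma c-\sigma^2)+(\sigma' c'-\sigma'^2)$.
If $\eta_\alpha\eta_\beta \ne 0$, then $c=\pm\sigma$ and $\sigma c-\sigma^2 \le 0$.
Otherwise $|c| \le \frac{1}{2}$ by \eqref{eq:cube}, and $\sigma c-\sigma^2 \le \frac{1}{16}$.
Since $\sigma=0$ in type (I), we obtain \eqref{eq:Qupper}.

Next suppose that $N \ge 1$.
The numbers $d$ and $\tau+\tau'$ are not changed by (T3) and (T4), and hence neither is $Q$.
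So in bounding $Q$ from below we may assume that $0$ is of type (II).
Then $k,l \le 0$ and $\tau \le 0$, and \eqref{eq:balance} gives
\begin{equation*}
d-\tau \ge d \ge (n-k-k')+(l'-l) \ge n-|k'-l'|.
\end{equation*}
We insert this into \eqref{eq:degree} and use \eqref{eq:tau}.
If $\infty$ is of type (I), we get $Q \ge \frac{3}{8}$. If it is not, we get $Q \ge \frac{1}{2}$.
Both contradict \eqref{eq:Qupper}. Hence $N=0$.
Now \eqref{eq:pair0} is \eqref{eq:pair}, and \eqref{eq:bound} follows from \eqref{eq:Qupper} and \eqref{eq:degree}.
\end{proof}

\section{Classification of algebraic solutions}\label{sec:classification}

In this section we write
\begin{equation*}
a=\alpha+1/\alpha, \quad a'=\alpha'+1/\alpha', \quad b=\beta+1/\beta, \quad b'=\beta'+1/\beta', \quad P=p+1/p.
\end{equation*}

\subsection{Expansion at a point of type (I)}

Suppose that $0$ is of type (I). By (T5) we may assume that $f_0=g_0$. Put
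\begin{equation*}
z_1=f_0s^k, \quad z_2=t/z_1, \quad \lambda_1=\varpi^k, \quad \lambda_2=\varpi^{n-k}, \quad L_i=\lambda_i+1/\lambda_i,
\end{equation*}
so that $z_i^\pm=\lambda_i^{\pm 1}z_i$. We also put
\begin{equation}\label{eq:cr}
c_1=\frac{a'-b'}{L_1+2}, \quad c_2=\frac{b-a}{L_2+2}, \quad
r_1=\frac{a'+b'}{L_1-2}, \quad r_2=\frac{a+b}{L_2-2}.
\end{equation}

\begin{lem}\label{lem:expansion}
The functions $f$ and $g$ belong to $\C(s^{\gcd(k,n)})$. Moreover,
\begin{equation}\label{eq:expansion}
g-f-c_1fg-c_2t=C\,(c_1r_2+c_2r_1)\,z_1t+O(s^{n+k+1})
\end{equation}
with a constant $C \ne 0$.
\end{lem}
\begin{proof}
Write $f=z_1e^{\phi}$ and $g=z_1e^{\psi}$. The first equation of \eqref{eq:qPVI} becomes
\begin{equation}\label{eq:log}
\phi^++\phi^-=2\psi+\log(1-bz_2e^{-\psi}+z_2^2e^{-2\psi})-\log(1-b'z_1e^{\psi}+z_1^2e^{2\psi}).
\end{equation}
The second is obtained by exchanging $(\phi,a,a')$ and $(\psi,b,b')$.
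These two equations have a unique solution in $\C[[z_1,z_2]]$ without constant terms.
Indeed, the coefficients $\phi_{ij},\psi_{ij}$ of $z_1^iz_2^j$ satisfy a linear system whose right-hand side involves lower coefficients only,
and whose determinant is $(\lambda_1^i\lambda_2^j-\lambda_1^{-i}\lambda_2^{-j})^2 \ne 0$.
For the same reason the solution in $s\C[[s]]$ is unique.
So it is obtained from the double series by substitution. This proves the first assertion.

Put $\delta=\psi-\phi$ and $\Sigma=\psi+\phi$. The terms of first order give
\begin{equation*}
\delta_{10}=c_1, \quad \delta_{01}=c_2, \quad \Sigma_{10}=r_1, \quad \Sigma_{01}=-r_2.
\end{equation*}
The left-hand side of \eqref{eq:expansion} is $z_1e^{\Sigma/2}E$, where
\begin{equation*}
E=2\sinh(\delta/2)-c_1z_1e^{\Sigma/2}-c_2z_2e^{-\Sigma/2} \in \C[[z_1,z_2]].
\end{equation*}
We show that $z_1z_2$ divides $E$.
At $z_2=0$, the functions $x=1/f$ and $y=1/g$ satisfy $x^+x^-=y^2-b'y+1$ and $y^+y^-=x^2-a'x+1$.
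These equations are solved by $x=X+B$ and $y=X+B'$ with $X=z_1^{-1}+Kz_1$, provided that
\begin{gather*}
L_1B=2B'-b', \qquad L_1B'=2B-a', \\
(\lambda_1-1/\lambda_1)^2K=1-B^2-B'^2+L_1BB'.
\end{gather*}
By uniqueness, $1/f-1/g=B-B'=c_1$ at $z_2=0$. Hence $E$ vanishes at $z_2=0$.
The operation (T3) exchanges the roles of $z_1$ and $z_2$, and it shows that $E$ also vanishes at $z_1=0$.

The coefficients of $z_1z_2$ in \eqref{eq:log} and in its companion give
\begin{equation*}
P\phi_{11}=2\psi_{11}+b\psi_{10}+b'\psi_{01}, \qquad P\psi_{11}=2\phi_{11}+a\phi_{10}+a'\phi_{01}.
\end{equation*}
Subtracting and using \eqref{eq:cr}, we get $2(P+2)\delta_{11}=-(L_1+L_2)(c_1r_2+c_2r_1)$.
The coefficient of $z_1z_2$ in $E$ is $\delta_{11}+\frac{1}{2}(c_1r_2+c_2r_1)$.
So \eqref{eq:expansion} holds with
\begin{equation*}
C=\frac{P+2-L_1-L_2}{2(P+2)}=\frac{(\lambda_1-1)(\lambda_2-1)(1+1/p)}{2(P+2)} \ne 0. \qedhere
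\end{equation*}
\end{proof}

\subsection{Reduced solutions}

\begin{prop}\label{prop:half}
A reduced non-classical solution has $k=k'=n/2$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:expansion} at $0$ and at $\infty$, we have $\gcd(k,n)=\gcd(k',n)$.
So $k=n/2$ if and only if $k'=n/2$. Suppose that neither holds.
The operations (T2), (T3), (T4) send $(k,k')$ to $(k,n-k')$, $(n-k,n-k')$, $(k',k)$,
and they preserve the bound on $d$ in \eqref{eq:bound}.
From here on we use only this bound, so we may assume that $k \le k'<n/2$.
By (T5) we may also assume that $g/f \to 1$ at $0$ and $fg/t \to 1$ at $\infty$.
Then \eqref{eq:expansion} applies at both points.

By \eqref{eq:balance} and \eqref{eq:bound}, the total number of poles of $f$ and $g$ in $\C^*$ is
\begin{equation*}
u_3+u_4+v_3+v_4=\frac{d-n+2k}{2}<k \le k'.
\end{equation*}
Put $c=c_1$ and consider the function $g-f-c(fg-t)$.
It vanishes to order at least $n$ at $s=0$ by \eqref{eq:expansion}.
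At $\infty$ we have $fg/t=\hat{f}/\hat{g}=1+O(s^{-k'})$, so the function has a pole of order at most $n-k'$ there.
It therefore has fewer than $n$ poles on $\mathbb{P}^1$, and it must vanish identically:
\begin{equation}\label{eq:bilinear}
g-f=c(fg-t).
\end{equation}
Since $f$ and $g$ have different orders at $\infty$, we have $c \ne 0$.
In the variables of (T4), the relation \eqref{eq:bilinear} reads $\hat{g}-\hat{f}=c^{-1}(\hat{f}\hat{g}-\hat{t})$.

We compare these two relations with \eqref{eq:expansion}, using $2k<n$ and $2k'<n$.
At $0$ we get $c_1=-c_2=c$ and $r_1=r_2=:r$.
At $\infty$ we get the same with $1/c$ in place of $c$ and with $a$ and $a'$ exchanged.
Denoting the constants at $\infty$ by $L_1',L_2',r'$, we have
\begin{equation}\label{eq:eight}
\begin{aligned}
a'-b'&=c(L_1+2), & a-b'&=(L_1'+2)/c, \\
a-b&=c(L_2+2), & a'-b&=(L_2'+2)/c, \\
a'+b'&=r(L_1-2), & a+b'&=r'(L_1'-2), \\
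a+b&=r(L_2-2), & a'+b&=r'(L_2'-2).
\end{aligned}
\end{equation}
Elimination of $a,a',b,b'$ gives
\begin{equation}\label{eq:four}
\begin{aligned}
c^2(L_1+L_2+4)&=L_1'+L_2'+4, & r(L_1+L_2-4)&=r'(L_1'+L_2'-4), \\
cr(L_2-L_1)&=L_1'-L_2', & r'(L_1'-L_2')&=c(L_2-L_1).
\end{aligned}
\end{equation}
Put $M=\varpi^{n-2k}+\varpi^{2k-n}$, and define $M'$ from $k'$ in the same way. Then
\begin{equation*}
(L_1+L_2)^2=(P+2)(M+2), \qquad (L_1-L_2)^2=(P-2)(M-2) \ne 0,
\end{equation*}
and likewise at $\infty$. Eliminating $r$, $r'$, and $c$ from \eqref{eq:four}, we obtain
\begin{equation*}
(L_1'-L_2')^2\{(L_1+L_2)^2-16\}=(L_1-L_2)^2\{(L_1'+L_2')^2-16\}.
\end{equation*}
This reduces to $(P-2)^2(M-M')=0$. Hence $k=k'$ and $L_i'=L_i$.

Now \eqref{eq:four} gives $r=-1/c$, $r'=-c$, and $(c^2-1)(L_1+L_2 \pm 4)=0$ for both signs. So $c^2=1$.
Changing the signs of $f$, $g$ and of all the parameters if necessary, we may assume that $c=-1$.
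Then \eqref{eq:eight} gives $a=a'=-2$, $b'=L_1$, and $b=L_2$.
After (T1) we have
\begin{equation*}
\alpha=\alpha'=-1, \quad \beta'=\lambda_1, \quad \beta=\lambda_2, \quad \chi=1.
\end{equation*}
By \eqref{eq:bilinear} we have $g=(f+t)/(f+1)$, so the second equation of \eqref{eq:qPVI} becomes $g^+g^-=g^2$.
Thus $g^+/g$ is invariant under $s \mapsto \varpi s$, and it equals the constant $\lambda_1$.
Then $Y=g^+/(\beta' g)=1$, and the solution is of Riccati type. This is a contradiction.
\end{proof}

\begin{prop}\label{prop:zero}
A reduced non-classical solution has degree $0$.
\end{prop}
\begin{proof}
By Proposition~\ref{prop:half} and Lemma~\ref{lem:expansion}, $f$ and $g$ are rational in $\sqrt{t}$.
By \eqref{eq:balance}, each of them has as many zeros as poles in $\C^*$.
So each contributes a multiple of $n$ to $d$.
On the other hand, $d=4nQ \le n$ by \eqref{eq:degree} and \eqref{eq:bound}.

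Suppose that $d=n$, so that $Q=\frac{1}{4}$.
By (T2) we may assume that $g=g_0\sqrt{t}$ and $u_3+u_4=n/2$.
All the $v_i$ vanish, so $w_1e_1=w_2e_2=0$ by \eqref{eq:gradient}.
The function $\cD_g$ has $n$ zeros in $\C^*$, so $m_3=m_4=0$ by \eqref{eq:divisors}.
Hence $w_3=w_4=1$ and $w_1+w_2=0$.
Choose $i \in \{1,2\}$ with $w_i \le 0$.
Then \eqref{eq:pair0} gives $e_3,e_4 \le \frac{1}{4}$, and so $Q=e_3^2+e_4^2 \le \frac{1}{8}$.
This is a contradiction.
\end{proof}

Thus a reduced non-classical solution has the form $f=f_0\sqrt{t}$, $g=g_0\sqrt{t}$.
Substituting this into \eqref{eq:qPVI}, we find
\begin{equation*}
f_0^2=g_0^2=\pm 1, \qquad a=f_0^2\,a', \qquad b=g_0^2\,b'.
\end{equation*}
By (T5) and (T2) we can make $f_0=g_0=1$, and then (T1) gives $\alpha=\alpha'$ and $\beta=\beta'$.
We have proved the following

\begin{thm}\label{thm:main}
Let $q \in \C^*$ be not a root of unity, and let the parameters of $q$-$\PVI$ be arbitrary.
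Then every algebraic solution of $q$-$\PVI$ is either classical or equivalent to the solution
\begin{equation*}
f=g=\sqrt{t}, \qquad \alpha=\alpha', \quad \beta=\beta'.
\end{equation*}
\end{thm}

\subsection{Consequences}

\begin{cor}
Every rational solution of $q$-$\PVI$ is classical.
Every non-classical algebraic solution is a rational function of $\sqrt{t}$.
\end{cor}
\begin{proof}
For a rational solution we can take $n=1$.
Then no point is of type (I), so the solution is classical by Proposition~\ref{prop:reduced}.
The second assertion holds because the operations (T1)--(T6) preserve the field $\C(\sqrt{t})$.
\end{proof}

Finally we return to the equation \eqref{eq:JS}, normalized by \eqref{eq:normalization}, and put
\begin{equation}
(E_1,E_2,E_3,E_4)=(a_1a_3,\ a_1/a_3,\ b_1b_3,\ b_1/b_3)=(\varepsilon_1,\ \varepsilon_2,\ p\varepsilon_3,\ p\varepsilon_4).
\end{equation}

\begin{cor}
Suppose that $E_iE_j^{\pm 1} \notin q^{\Z}$ for all $i \ne j$.
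Then $q$-$\PVI$ has an algebraic solution if and only if there are $i \ne j$ such that
\begin{equation}\label{eq:criterion}
E_i^2 \in q^{\Z}, \qquad (E_i/E_j)^2 \in q^{2\Z+1}.
\end{equation}
\end{cor}
\begin{proof}
The operations (T1), (T2), (T4) provide the exchanges $E_1 \leftrightarrow E_2$ and $E_3 \leftrightarrow E_4$,
and the maps $E_2 \mapsto 1/E_2$ and $E_3 \mapsto q/E_3$.
The operation (T6) sends $(E_1,E_3)$ to $(q/E_3,q/E_1)$.
These generate all permutations of the $E_j$ and all maps $E_j \mapsto q^mE_j^{\pm 1}$ of a single coordinate.
Modulo this group, (T1)--(T6) act by multiplying all the $E_j$ by a common factor, and the factors $-1$ and $p$ occur and generate all such factors.
Hence both the hypothesis and the condition \eqref{eq:criterion} are invariant.

A solution of Riccati type has $E_1E_3=q$, so under the hypothesis there is no classical solution.
The solution \eqref{eq:seed} has $E_2=1$ and $E_4=p$.
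So \eqref{eq:criterion} is necessary by Theorem~\ref{thm:main}.
Conversely, assume \eqref{eq:criterion}.
Choose the square root $p$ of $q$ so that $E_i/E_j \in p\,q^{\Z}$, and take $n=2$ and $\varpi^2=p$.
By the above operations we can move the parameters to $E_2=1$, $E_4=p$, where \eqref{eq:seed} is a solution.
By Proposition~\ref{prop:defined}, the inverse operations can be applied to this solution,
and they yield an algebraic solution for the given parameters.
\end{proof}

\end{document}
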